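\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,tikz-cd}
\usepackage[a4paper]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\IM}{\mathrm{IM}}
\newcommand{\Av}{\mathrm{Av}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Hh}{\widehat{\mathcal{H}}_I}
\newcommand{\Ha}{\mathcal{H}(S_r^{\rm aff})}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\VSW}{\mathscr{V}_{\rm SW}^{[m]}}
\newcommand{\wt}[1]{\overline{#1}}

\begin{document}

\title[Gelfand--Graev and Schur--Weyl functors by counting]{The genuine Gelfand--Graev functor and affine Schur--Weyl duality by counting}
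\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gao, Gurevich and Karasiewicz identified the Gelfand--Graev functor of certain covers of $\GL(r)$ with the quantum affine Schur--Weyl functor. We give a short proof of their theorem, including the structure theorem for the Gelfand--Graev module on which it rests. In a compactly supported model, the required map is injective by a support estimate and surjective by a dimension count.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The translates of the box $\{0,\dots,m-1\}^r$ by $m\Z^r$ neither overlap nor leave gaps. This note uses that fact to pass along the diagram
\begin{equation}\label{PIC}
\begin{tikzcd}
\CC^\circ\otimes_{\HH_W}\HH_I \ar[r,"f_1"] & \CC \ar[r,"f_2"] & \VV \ar[r,dashed,"f_3"] & \VSW,
\end{tikzcd}
\end{equation}
in which
\begin{enumerate}
\item[(i)] $\VV$ is the space of Iwahori-fixed vectors in the Gelfand--Graev representation of a cover of $\GL_r$, a module over the genuine Iwahori--Hecke algebra $\HH_I$;
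\item[(ii)] $\CC$ is a model of $\VV$ by compactly supported functions, and $f_2$ is an averaging map;
\item[(iii)] $\CC^\circ\subset\CC$ is the $m^r$-dimensional subspace cut out by the box, $\HH_W\subset\HH_I$ is the finite Hecke algebra, and $f_1$ is convolution;
\item[(iv)] $\VSW$ is the tensor space of quantum affine Schur--Weyl duality, and $f_3$ stands for dualizing and twisting by the Iwahori--Matsumoto involution $\IM$.
\end{enumerate}

Our setting is that of \cite{GGK22}. Let $F$ be a $p$-adic field with ring of integers $O$, uniformizer $\varpi$ and residue field $\kappa$ of order $q$. Suppose that $p\nmid n$ and that $F$ contains the group $\mu_n$ of all $n$-th roots of unity. Put $G=\GL_r(F)$, with cocharacter lattice $Y=\bigoplus_i\Z e_i$ and Weyl group $W=S_r$. Let $\wt G$ be an $n$-fold Brylinski--Deligne cover of $G$. Its bilinear form is given by two integers:
$$B_Q(e_i,e_i)=2\mathbf p,\qquad B_Q(e_i,e_j)=\mathbf q\quad(i\ne j).$$
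We assume that $\wt G$ is of \emph{type} (C1), meaning $n\mid\mathbf q$, and we write
$$m:=n_\alpha=n/\gcd(n,2\mathbf p).$$

Let $B=TU$ be the upper triangular Borel subgroup and $U^-$ the lower unitriangular group. Let $K=\GL_r(O)$, and let $I\subset K$ be the Iwahori subgroup attached to $B$. We regard $U^-$ and $K$ as subgroups of $\wt G$, through the canonical splitting of $U^-$ and a fixed splitting of $K$. Fix a character $\psi$ of $U^-$ which, on each negative simple root group, is trivial on $\varpi O$ and nontrivial on $O$. Fix also a faithful character $\iota$ of $\mu_n$, and call a function on $\wt G$ \emph{genuine} if it transforms under $\mu_n$ by $\iota$.

The algebra $\HH_I$ consists of the genuine, compactly supported, $I$-bi-invariant functions, and $\HH_W$ of those supported on $\mu_nK$. The space
$$\VV=(\mathrm{ind}_{\mu_n\times U^-}^{\wt G}\,\iota\times\psi)^I$$
consists of the genuine functions, compactly supported modulo $U^-$, with $f(ug\gamma)=\psi(u)f(g)$ for $u\in U^-$ and $\gamma\in I$. It is a right $\HH_I$-module under convolution. Put
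$$Y^-=\{y\in Y: y_1\le\dots\le y_r\},\qquad \Lambda=Y^-\cap[0,m-1]^r.$$
For $y\in Y^-$, the stabilizer $W_y$ is a standard parabolic subgroup of $W$. Let $\varepsilon$ denote the sign character of its Hecke algebra $\HH_{W_y}\subset\HH_W$.

\begin{thm}[Theorem \ref{T:V}]\label{T:M1}
As right $\HH_I$-modules, $\VV\simeq\bigoplus_{y\in\Lambda}\varepsilon\otimes_{\HH_{W_y}}\HH_I$.
\end{thm}

The map $h\mapsto\hat h$, where $\hat h(g)=h(g^{-1})$, is an anti-isomorphism from $\HH_I$ onto the $\iota^{-1}$-genuine Hecke algebra $\Hh$. Thus $\VV$ is a left $\Hh$-module, and $\VV^*=\Hom_{\Hh}(\VV,\Hh)$ is a right one. Let $\Ha$ be the Iwahori--Hecke algebra of the linear group $G$, and let $\phi_\theta:\Ha\to\Hh$ be Savin's isomorphism (see \S\ref{SS:IM}). The two functors to be compared are defined on left modules by
$$\FF_{\rm GG}(\pi)=\VV^*\otimes_{\Hh}\pi,\qquad \FF_{\rm SW}(\sigma)=\VSW\otimes_{\Ha}\sigma .$$
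They take values in left modules over $\End_{\Hh}(\VV^*)$ and $\End_{\Ha}(\VSW)$ respectively. The following is the main theorem of \cite{GGK22} (Theorems 1.2 and 4.3 there).

\begin{thm}[Theorem \ref{T:SW}]\label{T:M2}
For every cover of type {\rm (C1)}, there is an isomorphism $\VV^*\simeq(\phi_\theta^{-1})^*\,\IM^*(\VSW)$ of right $\Hh$-modules. If $\varphi_\theta$ is the induced isomorphism of endomorphism algebras, then
$$\FF_{\rm SW}\circ\IM^*\circ\phi_\theta^*(\pi)\simeq\varphi_\theta^*\circ\FF_{\rm GG}(\pi),$$
naturally in the left $\Hh$-module $\pi$.
\end{thm}

The difficulty lies in Theorem \ref{T:M1}. For linear groups it is due to Chan--Savin \cite{CS18}; see also Luo \cite{Luo26}. For covers, \cite{GGK22} quotes it from \cite{GGK26}, where it is deduced from the structure theory of the genuine pro-$p$ Iwahori--Hecke algebra, including a Bernstein presentation. Buciumas--Patnaik \cite{BP22} gave another proof, based on metaplectic Demazure--Lusztig operators. Zou \cite{Zou25} extended it to simple types of Kazhdan--Patterson and Savin covers. He uses Jacquet modules to prove freeness over the Bernstein subalgebra, and then finds a basis by comparing supports. Recently Buciumas \cite{Buc26} reproved the identification with tensor space for Savin's cover, starting from the Hecke action computed in \cite{GGK26, BP22} and rescaling away its Gauss sums.

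Our proof needs no Bernstein presentation, pro-$p$ Hecke algebra, Jacquet module or Gauss sum. It never computes the action of an element of $\HH_I$ outside $\HH_W$. The inner product of two elements of $\CC^\circ$, taken with values in $\HH_I$, has support so small that it must lie in $\HH_W$. This makes $f_1$ injective. The equality $m^r(2k+1)^r=(m+2km)^r$ then makes it surjective. This argument, given in \S\ref{S:box}, is the contribution of the note.

The three lemmas of \S\ref{S:GG} are known in substance, and we prove them in full. The support of $\HH_I$ was found by Savin \cite{Sav04}. Lemma \ref{L:fin} is a standard computation in $\GL_r(\kappa)$, with counterparts in \cite{GGK26, Zou25}. The replacement of $U^-$ by a compact group goes back to Rodier \cite{Rod75}, and $\CC$ is the covering version of the Iwahori--Whittaker model of Arkhipov--Bezrukavnikov \cite{AB09}. The formal step $f_3$, in \S\ref{S:SW}, follows \cite{GGK22}. We end in \S\ref{S:rmk} with remarks on the scope of the argument.

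\section{The Hecke algebra and the Gelfand--Graev module}\label{S:GG}

A subscript $\kappa$ denotes points over the residue field. Let $K_1$ be the kernel of $K\to G_\kappa$, and let $I_1$ be the preimage of $U_\kappa$. Put
$$J=U^-(O)K_1=U^-(O)(B\cap K_1),$$
so that $JT(O)$ is the Iwahori subgroup attached to the lower triangular Borel subgroup. For $y\in Y$, let $\varpi^y=\mathrm{diag}(\varpi^{y_1},\dots,\varpi^{y_r})$, and choose a lift $t_y\in\wt G$. We view $W$ as the group of permutation matrices, with simple reflections $s_i$ and simple roots $\alpha_i$. Supports of genuine functions are regarded as subsets of $G$. Convolution is
$$(f*h)(x)=\int_Gf(g)h(g^{-1}x)\,dg,\qquad \mathrm{vol}(I)=1 ;$$
the integrand does not depend on the lift of $g$. We use four standard facts.

\begin{enumerate}
\item[(a)] The Iwasawa and Iwahori--Matsumoto \cite{IM65} decompositions give
$$G=\bigsqcup_{y\in Y}U^-\varpi^yK=\bigsqcup_{y\in Y}J\varpi^yK=\bigsqcup_{y\in Y}K\varpi^yI.$$
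\item[(b)] A pro-$p$ group has no nontrivial homomorphism to $\mu_n$, so it has at most one splitting. Hence the splittings of $K$ and $U^-$ agree on $U^-(O)$, and on pro-$p$ subgroups they are compatible with conjugation by $t_y$.
\item[(c)] For $a=\mathrm{diag}(a_j)\in T(O)$, the commutator $[t_z,a]$ is the product of Hilbert symbols $\prod_j(\varpi,a_j)_n^{B_Q(z,e_j)}$, see \cite{BD01}. The map $(\varpi,-)_n:O^\times\to\mu_n$ is onto, and $B_Q(z,e_j)\equiv2\mathbf pz_j$ modulo $n$. So $t_z$ centralizes $T(O)$ if and only if $z\in mY$.
\item[(d)] The algebra $\HH_W$ is the Hecke algebra of $(G_\kappa,B_\kappa)$. It and its parabolic subalgebras are semisimple. The characteristic functions $T_w$ of the cells $B_\kappa wB_\kappa$ are invertible and form a basis. The generators $T_i:=T_{s_i}$ satisfy $(T_i-q)(T_i+1)=0$. The sign character $\varepsilon$ sends them to $-1$, and the trivial character $\mathbf 1$ sends them to $q$.
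\end{enumerate}

\subsection{The algebra $\HH_I$ as an $\HH_W$-module}
By (a), $\HH_I=\bigoplus_{z\in Y}\HH_z$ as a left $\HH_W$-module, where $\HH_z$ consists of the functions supported on $K\varpi^zI$. In particular $\HH_0=\HH_W$.

\begin{lm}\label{L:H}
The left $\HH_W$-module $\HH_z$ is free of rank one if $z\in mY$, and is zero otherwise.
\end{lm}

\begin{proof}
Let $P=K\cap\varpi^zI\varpi^{-z}$, and define a character $c:P\to\mu_n$ by $xt_z\in c(x)t_zI$. Sending $h$ to the function $k\mapsto h(kt_z)$ identifies $\HH_z$, as a left $\HH_W$-module, with
$$\{\xi:I\backslash K\to\C\ :\ \xi(kx)=\iota(c(x))\,\xi(k)\text{ for all }x\in P\}.$$
The group $P$ is the product of $T(O)$ and the pro-$p$ group $K\cap\varpi^zI_1\varpi^{-z}$. By (b) and (c), $c$ is trivial if $z\in mY$, and is nontrivial on $T(O)$ otherwise.

The image of $P$ in $G_\kappa$ is defined by the vanishing of the $(i,j)$ entry whenever $(z_i,i)>(z_j,j)$ in the lexicographic order. This is a Borel subgroup containing $T_\kappa$, so $K_1P=wIw^{-1}$ for some $w\in W$. If $z\in mY$, our module is therefore the space of functions on $I\backslash K/wIw^{-1}$, which right translation by $w$ identifies with $\HH_W$. If $z\notin mY$, then $\xi$ vanishes on $W$, because $T(O)$ fixes each coset $Iw'$ with $w'\in W$. Since $K=IWP$ by the Bruhat decomposition, $\xi=0$.
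\end{proof}

\subsection{A compactly supported model}
The restriction of $\psi$ to $U^-(O)$ factors through $U_\kappa^-=J/K_1$. It thus defines a character of $J$, still written $\psi$. Let $\CC$ be the right $\HH_I$-module of genuine compactly supported functions with $f(jg\gamma)=\psi(j)f(g)$ for $j\in J$ and $\gamma\in I$. By (a), we have decompositions of right $\HH_W$-modules
$$\VV=\bigoplus_{y\in Y}\VV_y,\qquad\CC=\bigoplus_{y\in Y}\CC_y,$$
where the summands consist of the functions supported on $U^-\varpi^yK$ and $J\varpi^yK$ respectively. Give $U^-(O)$ volume one, and define an $\HH_I$-linear map
$$\Av:\CC\longrightarrow\VV,\qquad\Av(f)(g)=\int_{U^-}\psi(u)^{-1}f(ug)\,du .$$

\begin{lm}\label{L:Av}
If $y\notin Y^-$, then $\CC_y=\VV_y=0$. If $y\in Y^-$, then $\Av$ maps $\CC_y$ bijectively onto $\VV_y$. Hence $\Av$ is an isomorphism.
\end{lm}

\begin{proof}
All our functions are right invariant under $K_1$, which is normal in $K$. Suppose $y_i>y_{i+1}$, and choose $u\in U_{-\alpha_i}(O)$ with $\psi(u)\neq1$. Then $t_y^{-1}ut_y\in K_1$. So any $f$ in $\CC_y$ or $\VV_y$ satisfies
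$$\psi(u)f(t_yk)=f(ut_yk)=f(t_yk)\qquad(k\in K),$$
and $f=0$.

Now let $y\in Y^-$. Inspection of matrix entries gives
$$t_y^{-1}(B\cap K_1)t_y\subset K_1,\qquad U^-\cap\varpi^yK\varpi^{-y}\subset U^-(O).$$
By the first inclusion, the set $X=J\varpi^yK$ equals $U^-(O)\varpi^yK$, and every $f\in\VV_y$ satisfies $f(jt_yk)=\psi(j)f(t_yk)$ for $j\in J$ and $k\in K$. So restriction to $X$, followed by extension by zero, is an injective map $\VV_y\to\CC_y$. By the second inclusion, if $g\in X$ and $u\in U^-$, then $ug\in X$ exactly when $u\in U^-(O)$. So for $f\in\CC_y$, the function $\Av(f)\in\VV_y$ agrees with $f$ on $X$. The two maps are therefore mutually inverse.
\end{proof}

\subsection{The $\HH_W$-modules $\VV_y$}

\begin{lm}\label{L:fin}
For $y\in Y^-$, one has $\VV_y\simeq\varepsilon\otimes_{\HH_{W_y}}\HH_W$. In particular, $\dim\VV_y=|W/W_y|$.
\end{lm}

\begin{proof}
The character $\psi_y(u)=\psi(\varpi^yu\varpi^{-y})$ of $U^-(O)$ factors through $U^-_\kappa$. It is nontrivial exactly on the root groups of the $-\alpha_i$ with $s_i\in W_y$. Sending $f$ to the function $k\mapsto f(t_yk)$ identifies $\VV_y$, as a right $\HH_W$-module, with
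$$\{\xi:G_\kappa/B_\kappa\to\C\ :\ \xi(ux)=\psi_y(u)\,\xi(x)\text{ for all }u\in U^-_\kappa\}.$$
A Bruhat cell $U_\kappa^-wB_\kappa$ supports a nonzero such function $\xi_w$, unique up to scalar, if and only if $\psi_y$ is trivial on $U_\kappa^-\cap wB_\kappa w^{-1}$. This says that $w^{-1}\alpha_i>0$ whenever $s_i\in W_y$, that is, $w$ is the shortest element of $W_yw$. Hence $\dim\VV_y=|W/W_y|$.

Since $wB_\kappa w^{-1}\subset U^-_\kappa B_\kappa$, the function $\xi_w*T_{w^{-1}}$ is supported on $U_\kappa^-B_\kappa$, so it is a multiple of $\xi_1$. As $T_{w^{-1}}$ is invertible, $\xi_1$ generates the module.

Finally, let $s_i\in W_y$ and $P_i=B_\kappa\cup B_\kappa s_iB_\kappa$. The function $\xi_1*(1+T_i)$ is right $P_i$-invariant and supported on $U_\kappa^-P_i$. It vanishes because $\psi_y$ is nontrivial on $U^-_\kappa\cap P_i$. Thus $\HH_{W_y}$ acts on $\xi_1$ by $\varepsilon$. We obtain a surjection $\varepsilon\otimes_{\HH_{W_y}}\HH_W\to\VV_y$ between spaces of the same dimension.
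\end{proof}

\section{A box of cocharacters and the structure of $\VV$}\label{S:box}

For integers $a\le b$, put
$$\Omega[a,b]=\{g\in G:\ \varpi^{-a}g\text{ and }\varpi^{b}g^{-1}\text{ have entries in }O\}.$$
This set is $K$-bi-invariant, and it contains $\varpi^y$ exactly when $y\in[a,b]^r$. Directly from the definition,
\begin{equation}\label{E:Om}
\Omega[a,b]^{-1}=\Omega[-b,-a],\qquad\Omega[a,b]\cdot\Omega[a',b']\subset\Omega[a+a',b+b'].
\end{equation}
Let $\CC[a,b]$ be the space of functions in $\CC$ supported on $\Omega[a,b]$. It is the sum of the $\CC_y$ with $y\in[a,b]^r$. Every $W$-orbit in $Y$ meets $Y^-$ exactly once, so Lemmas \ref{L:Av} and \ref{L:fin} give
\begin{equation}\label{E:dim}
\dim\CC[a,b]=\sum_{y\in Y^-\cap[a,b]^r}|W/W_y|=(b-a+1)^r.
\end{equation}
We set $\CC^\circ=\CC[0,m-1]$.

\begin{thm}\label{T:V}
The convolution map $f_1:\CC^\circ\otimes_{\HH_W}\HH_I\to\CC$ is an isomorphism. Consequently, as right $\HH_I$-modules,
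$$\VV\simeq\bigoplus_{y\in\Lambda}\varepsilon\otimes_{\HH_{W_y}}\HH_I.$$
\end{thm}

\begin{proof}
\emph{Injectivity.} For $f\in\CC$, let $f^\dagger(g)$ be the complex conjugate of $f(g^{-1})$. This function is genuine, compactly supported and left $I$-invariant, so $f^\dagger*f'\in\HH_I$ for all $f'\in\CC$. Choose a basis $b_1,\dots,b_N$ of $\CC^\circ$, and consider the right $\HH_I$-linear map
$$L:\CC\longrightarrow\HH_I^{\oplus N},\qquad L(f)=(b_i^\dagger*f)_{i}.$$
If $f\in\CC^\circ$, then $b_i^\dagger*f$ is supported on $\Omega[1-m,m-1]$ by \eqref{E:Om}. The only point of $mY$ in $[1-m,m-1]^r$ is $0$, so Lemma \ref{L:H} gives $b_i^\dagger*f\in\HH_W$. Thus $L$ restricts to an $\HH_W$-linear map
$$L^\circ:\CC^\circ\longrightarrow\HH_W^{\oplus N}.$$
This map is injective, because $(b_i^\dagger*f)(1)$ is the $L^2$ inner product of $f$ with $b_i$. By Lemma \ref{L:H}, $\HH_I$ is free over $\HH_W$, so $L^\circ\otimes\mathrm{id}_{\HH_I}$ is injective too. But $L^\circ\otimes\mathrm{id}_{\HH_I}=L\circ f_1$. Hence $f_1$ is injective.

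\emph{Surjectivity.} For $k\ge0$, let $\HH^{(k)}$ be the sum of the $\HH_z$ with $z\in[-km,km]^r$. By Lemma \ref{L:H}, this direct summand of $\HH_I$ is free of rank $(2k+1)^r$ over $\HH_W$. By \eqref{E:Om}, $f_1$ restricts to an injection
$$\CC^\circ\otimes_{\HH_W}\HH^{(k)}\longrightarrow\CC[-km,\,km+m-1].$$
By \eqref{E:dim}, the two sides have dimensions $m^r(2k+1)^r$ and $(m+2km)^r$. These are equal, so the map is onto. The spaces on the right exhaust $\CC$, so $f_1$ is surjective.

The last assertion follows, since $\VV\simeq\CC$ and $\CC^\circ\simeq\bigoplus_{y\in\Lambda}\varepsilon\otimes_{\HH_{W_y}}\HH_W$ by Lemmas \ref{L:Av} and \ref{L:fin}.
\end{proof}

\section{Quantum affine Schur--Weyl duality and $\FF_{\rm GG}$}\label{S:SW}

We regard $\HH_W$ also as the finite Hecke subalgebra of $\Ha$. For $y\in\Lambda$, let $e_y^+$ and $e_y^-$ be the central idempotents of $\HH_{W_y}$ attached to $\mathbf 1$ and $\varepsilon$. The right modules induced from these characters are the right ideals generated by $e_y^+$ and $e_y^-$.

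\subsection{The right $\Ha$-module $\VSW$}
Index the standard basis $\{v_y\}$ of $(\C^m)^{\otimes r}$ by $y\in Y\cap[0,m-1]^r$. The usual right action of $\HH_W$ is
$$v_y\cdot T_i=\begin{cases}q^{1/2}v_{s_iy}&\text{if }y_i<y_{i+1},\\ q\,v_y&\text{if }y_i=y_{i+1},\\ q^{1/2}v_{s_iy}+(q-1)v_y&\text{if }y_i>y_{i+1}.\end{cases}$$
(This is the formula of \cite[\S4.1]{GGK22}, read with generators $q^{-1/2}T_i$ and quantum parameter $q^{-1/2}$.) By definition,
$$\VSW=(\C^m)^{\otimes r}\otimes_{\HH_W}\Ha .$$
For $y\in\Lambda$, the span of the $v_{wy}$ with $w\in W$ is a submodule of dimension $|W/W_y|$. It is generated by $v_y$, on which $\HH_{W_y}$ acts by $\mathbf 1$. It is therefore induced from $\mathbf 1$, and
\begin{equation}\label{E:SW}
\VSW\simeq\bigoplus_{y\in\Lambda}e_y^+\,\Ha .
\end{equation}

\subsection{The maps $\IM$ and $\phi_\theta$}\label{SS:IM}
Two algebra maps occur in the statement of Theorem \ref{T:M2}. The first is the involution $\IM$ of $\Ha$ given by $T_w\mapsto(-q)^{l(w)}T_{w^{-1}}^{-1}$, see \cite{IM65}. The second is the isomorphism $\phi_\theta:\Ha\to\Hh$ attached to a Weyl-invariant distinguished genuine character $\theta$ of the center of the covering torus, see \cite{Sav04, GG18}; it is the identity on the finite Hecke algebra. All we use about them is
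$$\IM(T_i)=q-1-T_i,\qquad\phi_\theta(T_i)=\widehat{T_i}\qquad(1\le i<r).$$
Put $\beta=\phi_\theta\circ\IM$, so that $\beta^*=\IM^*\circ\phi_\theta^*$.

\begin{prop}\label{P:F}
There is a linear bijection $\mathbf F:\VV^*\to\VSW$ such that
\begin{equation}\label{E:F}
\mathbf F(\lambda\cdot\beta(h))=\mathbf F(\lambda)\cdot h\qquad\text{for all }\lambda\in\VV^*,\ h\in\Ha.
\end{equation}
In other words, $\VV^*\simeq(\phi_\theta^{-1})^*\,\IM^*(\VSW)$ as right $\Hh$-modules.
\end{prop}

\begin{proof}
By Theorem \ref{T:V}, $\VV\simeq\bigoplus_{y\in\Lambda}e_y^-\HH_I$. As a left $\Hh$-module it is therefore $\bigoplus_{y\in\Lambda}\Hh\,\hat e_y^-$. For an idempotent $e$ of a ring $A$, evaluation at $e$ gives $\Hom_A(Ae,A)\simeq eA$. Hence
$$\VV^*\simeq\bigoplus_{y\in\Lambda}\hat e_y^-\,\Hh .$$
The map $x\mapsto q-1-x$ exchanges $q$ and $-1$, so $\beta(e_y^+)=\hat e_y^-$. In view of \eqref{E:SW}, we may take $\mathbf F$ to be $\beta^{-1}$ on each summand.
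\end{proof}

\subsection{Comparison of the two functors}
Let $\mathbf F$ be any bijection satisfying \eqref{E:F}; for instance, it may be the one chosen in \cite{GGK22}. It induces the algebra isomorphism
$$\varphi_\theta:\End_{\Ha}(\VSW)\longrightarrow\End_{\Hh}(\VV^*),\qquad a\mapsto\mathbf F^{-1}a\,\mathbf F.$$
Write $\mathcal M_L(A)$ for the category of left $A$-modules.

\begin{thm}\label{T:SW}
For every cover of $\GL_r$ of type {\rm (C1)}, the following diagram commutes up to natural isomorphism:
$$\begin{tikzcd}
\mathcal M_L(\Hh)\ar[r,"\FF_{\rm GG}"]\ar[d,"\IM^*\circ\phi_\theta^*"'] & \mathcal M_L(\End_{\Hh}(\VV^*))\ar[d,"\varphi_\theta^*"]\\
\mathcal M_L(\Ha)\ar[r,"\FF_{\rm SW}"] & \mathcal M_L(\End_{\Ha}(\VSW)).
\end{tikzcd}$$
\end{thm}

\begin{proof}
For a left $\Hh$-module $\pi$, consider
$$\VV^*\otimes_{\Hh}\pi\longrightarrow\VSW\otimes_{\Ha}\beta^*(\pi),\qquad\lambda\otimes x\mapsto\mathbf F(\lambda)\otimes x.$$
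By \eqref{E:F}, this map and its inverse $v\otimes x\mapsto\mathbf F^{-1}(v)\otimes x$ are well defined. It is natural in $\pi$. It sends $\varphi_\theta(a)\lambda\otimes x$ to $a\mathbf F(\lambda)\otimes x$, so it is an isomorphism $\varphi_\theta^*\circ\FF_{\rm GG}(\pi)\to\FF_{\rm SW}\circ\beta^*(\pi)$.
\end{proof}

\section{Some remarks}\label{S:rmk}

In \S\S\ref{S:GG}--\ref{S:box}, the hypothesis (C1) was used only in (c), to know that the lattice
$$Y_{Q,n}=\{z\in Y:B_Q(z,Y)\subset n\Z\}$$
equals $mY$. Theorem \ref{T:V} and its proof thus hold for every tame cover of $\GL_r$ with this property. Examples are the Kazhdan--Patterson covers with $\gcd(n,2r\mathbf p+r-1)=1$, for which $m=n$. When $Y_{Q,n}$ is not a multiple of $Y$, the box is not a fundamental domain for it, and our argument does not apply as it stands. The results of \cite{GGK26, BP22, Zou25} cover cases that we do not treat.

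The quantum group enters as in \cite{GGK22}. Its action on $\VSW$ commutes with $\Ha$, and composing with $\varphi_\theta$ gives an action on $\VV^*$. For $m>r$, the quantum affine algebra of $\mathfrak{sl}(m)$ surjects onto $\End_{\Ha}(\VSW)$ by \cite[Theorem 3.8.3]{DDF12}, and hence onto $\End_{\Hh}(\VV^*)$.

\end{document}
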